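\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ic}{\#\mathrm{ic}\,}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pn}{pn}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title[Piece number in arbitrary characteristic]{Stratification and piece number of $D$-semianalytic sets in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32B20; Secondary 03C10, 12J25, 14G22}

\begin{abstract}
We prove that the fibers of a $D$-semianalytic set over a complete non-Archimedean field $K$ are disjoint unions of boundedly many irreducible $D$-semianalytic manifolds. In particular their piece numbers are uniformly bounded. Nothing is assumed about the characteristic of $K$ or about $[K:K^p]$. In characteristic $p$ there is a condition on the ring $E$ used to define separated power series, which $E=\Fp[[t]]$ always satisfies. We determine the fields $K$ for which the bound holds for all $E$, and the rings $E$ for which it holds for all $K$. We also show that the bound is uniform in extensions of $K$ exactly when $K$ has finite degree of imperfection, and that parameterized smooth stratification holds exactly when $K$ is perfect.
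\end{abstract}

\maketitle

\section{Introduction}

This paper concerns $D$-semianalytic sets over a complete, non-trivially valued non-Archimedean field $K$. The field need not be algebraically closed, and all sets consist of $K$-rational points. \c{C}elikler \cite[Theorem 5.5]{piece} proved that if Char $K=0$, then the piece numbers of the fibers of a $D$-semianalytic set are uniformly bounded. We remove the assumption on the characteristic.

The sets in question are built from the rings of separated power series $S_{m,n}(E,K)$ of Lipshitz and Robinson \cite{RoSPS}. These rings contain the Tate algebras and depend on a subring $E$ of the valuation ring of $K$. Our main result (Theorem \ref{main}) gives, for each $D$-semianalytic set $X$, a number $\Gamma$ such that \emph{every fiber of $X$ is a disjoint union of at most $\Gamma$ irreducible $D$-semianalytic submanifolds}. It holds for every $E$ if $K$ is perfect or discretely valued. It holds for every $K$ of characteristic $p$ if the residue field $\widetilde E$ satisfies $[\widetilde E:\widetilde E^p]<\infty$, and it also holds whenever the residue field of $K$ is separable over $\widetilde E$. A uniform bound for the number of isolated points in the fibers of a subanalytic set follows (Corollary \ref{isolated}).

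Three further results mark the limits of this theorem. First, it is false for some $E$. In characteristic $p$, the bound holds for all $K$ if and only if $[\widetilde E:\widetilde E^p]<\infty$. It holds for all $E$ if and only if $K$ is perfect, is discretely valued, or has a residue field of finite transcendence degree over $\Fp$ (Theorem \ref{optimal}). We do not obtain a necessary and sufficient condition on an individual pair $(E,K)$. Second, under the above conditions on $\widetilde E$, the bound can always be made uniform over the complete extensions of $K$ if and only if $[K:K^p]<\infty$ (Theorem \ref{extensions}). Third, the parameterized smooth stratification on which the proof in \cite{piece} rests exists over every perfect field and fails over every imperfect one (Theorem \ref{pss}).

The first bound of this kind is due to Lipshitz \cite{isop}, for the isolated points in the fibers of an affinoid variety. Bartenwerfer \cite{bart} defined the piece number and bounded it for the fibers of analytic varieties. Both assume Char $K=0$ or $[K:K^p]<\infty$. Over algebraically closed fields of any characteristic, stratification and dimension were studied in \cite{strat} and \cite{martin}. The later stratification theories for Henselian fields with analytic structure, such as \cite{halupczok} and \cite{nowak}, concern characteristic zero or sufficiently large residue characteristic. For imperfect Henselian fields, Anscombe \cite{anscombe} describes existentially definable sets locally, in the algebraic language. To our knowledge, the case $[K:K^p]=\infty$ of our theorem is new even for the isolated points considered in \cite{isop}.

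We stratify by passing repeatedly to smooth hypersurfaces defined by derivatives, as is customary in real geometry (see for example \cite{GV}). In characteristic $p$ this stops at functions whose derivatives all vanish. We isolate such functions by the formula from Katz's proof of Cartier descent \cite[Theorem 5.1]{katz}, and replace them by functions of smaller order which depend on finitely many new parameters. When $[K:K^p]=\infty$, the new parameters are points of the fiber itself. This step uses spaces of countable type over $K^p$, in the spirit of Kiehl \cite{kiehl}, and determinants, in a way that recalls proofs of equationality for separably closed fields \cite{MZ}.

Section 2 fixes the notation. In Section 3 we bound the number of irreducible components of smooth fibers, starting from the normalization lemma of \cite{dimtheory}. Section 4 constructs the stratification, and Section 5 bounds the piece number. Section 6 treats the dependence on $E$.

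\section{Preliminaries}

We write $K^\circ$, $K^{\circ\circ}$ and $\widetilde K$ for the valuation ring of $K$, its maximal ideal and its residue field. Fields of characteristic $0$ count as perfect, and $p$ always denotes a positive characteristic of $K$. As in \cite{RoSPS}, $E$ is a complete quasi-Noetherian subring of $K^\circ$. In characteristic $p$ it is a discrete valuation ring or a field. Then $E=k[[t]]$, where $k\simeq\widetilde E$ is a trivially valued field and $0\le|t|<1$.

\begin{defn}
For a zero sequence $\tau_0,\tau_1,\dots$ in $K^\circ$, invert the elements of norm $1$ in $E[\tau_0,\tau_1,\dots]$ and complete. Let $\cB$ be the directed family of rings so obtained. The ring $S_{m,n}(E,K)$ consists of the $K$-multiples of the members of $B\langle x_1,\dots,x_m\rangle[[\rho_1,\dots,\rho_n]]$, for $B\in\cB$.
\end{defn}

A \emph{box} $P$ is a finite product of copies of $K^\circ$ and $K^{\circ\circ}$. We write $S(P)$ or $S(P;E,K)$ for the ring above, with an $x$ variable for each factor $K^\circ$ and a $\rho$ variable for each factor $K^{\circ\circ}$. From now on a tuple of variables may contain both sorts. For a complete extension $L$ of $K$, the corresponding box over $L$ is $P(L)$. The fiber of $X\subset P\times Q$ over $a\in P$ is $X(a)\subset Q$.

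We use the following facts from \cite{RoSPS}. The ring $S(P)$ is Noetherian. These rings are closed under Hasse derivatives, passing to subseries, and substituting constants for variables. On each closed polydisc in $P$, a member of $S(P)$ is strictly convergent, so it is zero if it vanishes on a nonempty open set. For $z\in P$, the completion of $S(P)$ at the ideal $\mfm_z$ of $z$ is the ring of formal power series at $z$. If $K$ is algebraically closed, every maximal ideal is some $\mfm_z$ \cite[Theorem 4.1.1]{RoSPS}.

If $K$ is perfect of characteristic $p$, put $S^*(P)=\bigcup_qS(P;E^{1/q},K)$, where $q$ runs through the powers of $p$. Otherwise put $S^*(P)=S(P)$. In the first case $S^*(P)$ is closed under taking $p$-th roots of all coefficients, and
\begin{equation}\label{power}
f\in S(P;E^{1/q},L)\quad\Longrightarrow\quad f^q\in S(P;E,L).
\end{equation}

\begin{defn}\label{grf}
Let $Q$ and $Q'$ be boxes with coordinates $y$ and $v_1,\dots,v_s$. A \emph{generalized ring of fractions} over $S(Q)$ is a ring presented as
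$$R=S(Q\times Q')/(g_1v_1-f_1,\dots,g_sv_s-f_s),$$
where $f_i,g_i$ involve only $y,v_1,\dots,v_{i-1}$. Let $W_R\subset Q\times Q'$ be the set where these relations hold and $g_1\cdots g_s\ne0$. It is the graph of an analytic map on an open set $\Dom R\subset Q$, so the members of $R$ are analytic functions on $\Dom R$. A \emph{basic set} is the zero set $\Dom R\cap V(I)$ of an ideal $I\subset R$. A \emph{$D$-semianalytic set} is a finite union of basic sets, and a \emph{subanalytic set} is a coordinate projection of a $D$-semianalytic set.
\end{defn}

The intersection of two basic sets is basic. A condition $h\neq0$ is imposed by adjoining the fraction $0/h$. When $g_i\ne0$, the condition that $f_i/g_i$ lies outside the range of $v_i$ is imposed by adjoining $g_i/f_i$ as a variable of the other sort. So the complement of a basic set splits into basic sets, according to the first defining condition that fails. Hence every $D$-semianalytic set is a finite \emph{disjoint} union of basic sets, by a decomposition that remains valid over all complete extensions of $K$.

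A \emph{submanifold} of dimension $d$ is a subset of $K^N$ which, near each of its points, is the graph of an analytic map on an open subset of a $d$-dimensional coordinate space. The next definition is from \cite[Section 5]{piece}.

\begin{defn}
Write a $D$-semianalytic set $X$ as a finite union of sets $X_i=\Dom R_i\cap V(I_i)$. For each $i$, count the minimal primes of the ideal of all members of $R_i$ that vanish on $X_i$. The least possible total is $\ic X$, and $X$ is \emph{irreducible} if $\ic X=1$.

Let $d$ be the largest integer such that some coordinate projection of $X$ to $K^d$ has an interior point. A \emph{dimensional filtering} is a decomposition $X=S_d\cup\dots\cup S_0$ in which $S_i$ is a finite union of $i$-dimensional $D$-semianalytic manifolds. The \emph{piece number} $\pn X$ is the infimum of $\sum_i\ic S_i$ over all dimensional filterings.
\end{defn}

In \cite{piece} manifolds are defined by abstract charts. Our results hold with either convention: we construct submanifolds, and our counterexamples use only that a manifold is locally homeomorphic to a fixed $K^d$. A union of $\Gamma$ irreducible $D$-semianalytic submanifolds has piece number at most $\Gamma$. A set of $j$ points has piece number $j$, since distinct points give distinct maximal ideals in any presentation.

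\begin{lem}\label{project}
Let $R$ be as in Definition \ref{grf}, and let $Y=\{F_1=\dots=F_k=0,\ G\neq0\}$ be contained in $W_R$, where $F_j,G\in S(Q\times Q')$. Then the projection of $Y$ to $Q$ is basic. It is a submanifold if $Y$ is one, and it is irreducible if the ideal of $Y$ in $S(Q\times Q')$ is prime.
\end{lem}

\begin{proof}
Adjoin $v=0/G$ to $R$. The projection of $Y$ is the basic set defined by the $F_j$ in the new ring. Its ideal corresponds to the preimage of the ideal of $Y$ under $v\mapsto0$, which gives the last assertion. The second holds because $W_R$ is the graph of an analytic map on an open set.
\end{proof}

\begin{defn}
Let Char $K=p$. We call $\widetilde K$ \emph{almost separable} over $\widetilde E$ if $\widetilde E$ has a $p$-basis which, after finitely many members are removed, is $p$-independent in $\widetilde K$.
\end{defn}

This holds if $[\widetilde E:\widetilde E^p]<\infty$, and also if $\widetilde K/\widetilde E$ is separable. We will refer to the hypothesis
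\begin{equation}\label{H}\tag{H}
\text{$K$ is perfect, or Char $K=p$ and $\widetilde K$ is almost separable over $\widetilde E$.}
\end{equation}

\section{Normalization and Irreducible Components}

In this section $E$ and $K$ are arbitrary. We need \c{C}elikler's Parameterized Normalization Lemma, which holds in every characteristic, and we need it only over algebraically closed fields. It combines Lemmas 5.3 and 5.5 of \cite{dimtheory}; see \cite[Lemma 3.5]{piece}. We absorb its Weierstrass change of variables into the inclusion in (iii).

\begin{lem}\label{norm}
A basic set $X\subset P\times Q$ is a finite union of basic sets $X_i=\Dom R_i\cap V(I_i)$ with the following properties.

i) The fractions in $R_i$ that involve only the parameters form a generalized ring of fractions $A_i$ over $S(P)$.

ii) $I_i$ is the ideal of all members of $R_i$ that vanish on $X_i$.

iii) If $A_i/(A_i\cap I_i)=S(P_i)/J_i$, then for some box $Q_i$ there is a finite inclusion of $A_i$-algebras $S(P_i\times Q_i)/(J_i)\subset R_i/I_i$.
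\end{lem}

We will twice use the following observation. If $A\subset A'$ is a finite extension of nonzero rings and $g\in A'$ is not a zero divisor, then $gA'\cap A\ne0$. Indeed, the constant term of an integral equation of least degree for $g$ is nonzero and lies in $gA'$.

The next lemma is a form of the theorem of \cite{isop} over algebraically closed fields. We include a proof to cover all $E$.

\begin{lem}\label{simple}
Let $Q$ have coordinates $y_1,\dots,y_N$, and let $G\in S(P\times Q)^N$. There is a $\Gamma$ such that for every complete extension $L$ of $K$ and every $a\in P(L)$, at most $\Gamma$ points of $Q(L)$ satisfy $G(a,y)=0$ and $\det(\partial G/\partial y)(a,y)\neq0$.
\end{lem}

\begin{proof}
Countably many complete extensions of $K$ embed isometrically over $K$ in one algebraically closed complete field. So we may assume that $K$ is algebraically closed and consider only $L=K$. The conditions define a basic set $X\subset P\times Q$. Each $X(a)$ is countable, since its points in a closed polydisc are isolated points of an affinoid variety.

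Apply Lemma \ref{norm} and consider a nonempty $X_i$. If $Q_i$ has no coordinates, then $R_i/I_i$ is generated as an $A_i$-module by some number $\Gamma_i$ of elements. The points of $X_i(a)$ give distinct homomorphisms $R_i/I_i\to K$ which agree on $A_i$. Thus there are at most $\Gamma_i$ of them.

Suppose that $Q_i$ has a coordinate. Let $g$ be the product of the denominators of $R_i$. By (ii), $g$ is not a zero divisor in $R_i/I_i$, so it divides a nonzero $H\in S(P_i\times Q_i)/(J_i)$. By (ii) again, $H$ is nonzero at some point $(a,y)\in X_i$. Let $a'\in P_i$ consist of $a$ and the values of the fractions of $A_i$ at $a$. Then $H(a',\cdot)\neq0$, so $H(a',w)\ne0$ for uncountably many $w\in Q_i$. Over each such $(a',w)$ lies a maximal ideal of $R_i/I_i$. It does not contain $g$, so it is a point of $W_{R_i}\cap V(I_i)$ over $a$. As $W_{R_i}$ projects injectively, $X_i(a)$ is uncountable, a contradiction.
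\end{proof}

\begin{lem}\label{components}
Let $g\in S^*(P\times Q)^c$, and let $\Delta$ be a $c\times c$ minor of $\partial g/\partial y$. There is a $\Gamma$ with the following property. For every complete extension $L$ of $K$ and every $a\in P(L)$, the submanifold
$$M=\{y\in Q(L):g(a,y)=0,\ \Delta(a,y)\ne0\}$$
is the disjoint union of at most $\Gamma$ open subsets $M\cap V(\mfp)$. Here $\mfp\subset S(Q;E,L)$ is prime, and it is the ideal of every nonempty open subset of $M\cap V(\mfp)$.
\end{lem}

\begin{proof}
By \eqref{power}, contracting an ideal from $S(Q;E^{1/q},L)$ to $S(Q;E,L)$ does not change its zero set. So we may enlarge $E$ and assume $g\in S(P\times Q)^c$. Put $d=N-c$, and write $(g)$ for the ideal generated by $g(a,y)$.

For $z\in M$, let $\mfp_z\subset S(Q;E,L)$ consist of the series that vanish on a neighborhood of $z$ in $M$. This is the kernel of the map to $L[[y-z]]/(g)$, which is a power series ring in $d$ variables. By faithful flatness of completion, $\mfp_z$ is the only minimal prime of $(g)$ contained in $\mfm_z$. Hence
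$$M\cap V(\mfp_z)=\{z'\in M:\mfp_{z'}=\mfp_z\}.$$
This set is open in $M$ because $\mfp_z$ is finitely generated, and each of its nonempty open subsets has ideal $\mfp_z$. It remains to bound $s$ when $\mfp_{z_1},\dots,\mfp_{z_s}$ are distinct.

Let $\bar L$ be an algebraically closed complete extension of $L$. Take a closed polydisc in $Q(\bar L)$ centered at $0$ and containing the $z_l$. Let $T=\bar L\langle w\rangle$ be its Tate algebra, where $w$ is obtained by rescaling $y$. The kernel $\mfq_l$ of $T\to\bar L[[y-z_l]]/(g)$ is a minimal prime of $(g)$ with $\dim T/\mfq_l=d$. It contracts to $\mfp_{z_l}$, so the $\mfq_l$ are distinct.

The residue field of $\bar L$ is infinite, so Noether normalization can be carried out by linear changes of variables. It gives linear forms $\ell_1,\dots,\ell_d$ in $w$ over $\bar L^\circ$ such that $T/\bigcap_l\mfq_l$ is finite over $\bar L\langle\ell\rangle$. A homomorphism of affinoid algebras is finite if and only if its reduction is finite \cite[6.3.5]{bgr}. We may therefore perturb the coefficients of $\ell$ and assume that the Jacobian determinant $J$ of $(g,\ell)$ is nonzero at each $z_l$.

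Each map $\bar L\langle\ell\rangle\to T/\mfq_l$ is finite, and it is injective by dimension. So $J$ divides a nonzero $H_l\in\bar L\langle\ell\rangle$ in $T/\mfq_l$. Choose $b\in(\bar L^\circ)^d$ at which no $H_l$ vanishes. There are points $z'_l\in V(\mfq_l)$ with $\ell(z'_l)=b$, and $J(z'_l)\ne0$. Only one component of $V(g)$ passes through a point where $J\neq0$, so the $z'_l$ are distinct. After scaling the equations $\ell=b$, these points are nondegenerate solutions of a system
$$g(a,y)=0,\qquad b_{i0}+b_{i1}y_1+\dots+b_{iN}y_N=0\quad(1\le i\le d),$$
with $b_{ij}\in\bar L^\circ$. Lemma \ref{simple}, with $a$ and the $b_{ij}$ as parameters, bounds $s$.
\end{proof}

\section{Parameterized Stratification}

In this section we stratify all fibers at once, using equations that may depend on finitely many extra parameters. We first construct enough $K^p$-linear forms that preserve separated power series.

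\begin{lem}\label{forms}
Let Char $K=p$, let $\widetilde K$ be almost separable over $\widetilde E$, and let $B\in\cB$. There are a closed $K^p$-subspace $V\supset B$ of $K$ and a set $\Phi$ of $K^p$-linear maps $V\to K^p$ of norm at most $1$ such that

i) $\Phi$ separates the points of $V$;

ii) for each $\varphi\in\Phi$ there is a $B'\in\cB$ with $\varphi(B)\subset (B')^p$.
\end{lem}

\begin{proof}
Write $E=k[[t]]$. Let $U\cup U'$ be a $p$-basis of $k$, with $U'$ finite and $U$ $p$-independent in $\widetilde K$. The monomials $e$ in $U$ with exponents less than $p$ are orthonormal over $K^p$, since their residues are linearly independent over $\widetilde K^p$. So they form an orthonormal basis of the closure $F$ of the field $K^p(U)$. Let $\pi_e:F\to K^p$ be the coordinate forms.

We may assume that the zero sequence $(\tau_i)$ defining $B$ includes $t$ and the members of $U'$. The monomials in the $\tau_i$ with exponents less than $p$ form a zero sequence $(m_j)$. Consider the ring
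$$B_1=B^p[U,\tau_0,\tau_1,\dots]=\sum_jB^p[U]\,m_j\subset B.$$
It contains $k$ and $t$, so its closure contains $E[\tau_0,\tau_1,\dots]$. If $b$ in the latter ring has norm $1$, the closure also contains $b^{-1}=b^{p-1}(b^{-1})^p$. Thus $B_1$ is dense in $B$.

Let $V$ be the closure of the $F$-span of the $m_j$. It contains $B$ and is a Banach space of countable type over $F$. Hence the $F$-linear forms $\chi:V\to F$ of norm at most $1$ separate its points \cite[2.7]{bgr}. The maps $\varphi=\pi_e\circ\chi$ therefore satisfy (i).

Given $\chi$, write $\chi(m_j)=\sum_ed_{j,e}^p\,e$. We have $|d_{j,e}|^p\le|m_j|$, and $d_{j,e}\to0$ for fixed $j$. So the nonzero $d_{j,e}$ can be arranged in a zero sequence. Adjoining them to $(\tau_i)$ gives a ring $B'\in\cB$, and $\chi(B_1)$ lies in the closure of $(B')^p[U]=\sum_e(B')^pe$. Since $(B')^p$ is closed, continuity gives $\pi_e(\chi(B))\subset(B')^p$.
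\end{proof}

It follows that if $m=\sum_\nu c_\nu w^{p\nu}\in S(P)$ has coefficients in $B$ and $\varphi\in\Phi$, then
\begin{equation}\label{component}
m_\varphi:=\sum_\nu\varphi(c_\nu)^{1/p}w^\nu\in S(P).
\end{equation}

Until the end of the proof of Theorem \ref{strata} we assume \eqref{H}. Fix a box $Q$ with coordinates $y=(y_1,\dots,y_N)$, a set $\Lambda$, and a complete extension $L_\lambda$ of $K$ for each $\lambda\in\Lambda$. If Char $K=p$ and $[K:K^p]=\infty$, we require $L_\lambda=K$. Put $\Omega=\{(\lambda,z):\lambda\in\Lambda,\ z\in Q(L_\lambda)\}$.

\begin{defn}
A \emph{family} is a collection $f=(f_\lambda)_{\lambda\in\Lambda}$ of series of the form
$$f_\lambda(y)=F(\beta(\lambda),y),$$
where $P$ is a box, $F\in S^*(P\times Q)$, and the points $\beta(\lambda)\in P(L_\lambda)$ are chosen arbitrarily. We regard $f$ as a function on $\Omega$.

If $K$ is perfect, $\Lambda=P$ and all $L_\lambda=K$, we call $f$ a \emph{special family} if one can take $\beta(a)=a^{1/q}$ coordinatewise. Here $q$ is a power of $p$, or $q=1$ in characteristic $0$.
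\end{defn}

Finitely many families can be written with a common $P$ and $\beta$, and the same is true of special families. So both kinds form rings which contain the $y_i$ and are closed under the $\partial/\partial y_i$. Below, $\cR$ denotes either ring. Special families are needed only for Theorem \ref{pss}.

A \emph{germ} in $Q(L)$ is a map $\gamma$ from a neighborhood of $0$ in some $L^d$ to $Q(L)$, given by convergent power series. We write $\ord$ for the order of vanishing at $0$. The next lemma is the main step.

\begin{lem}\label{descent}
Let Char $K=p$, and let $f\in\cR$ satisfy $\partial f/\partial y_i=0$ for all $i$. There are finitely many $h_j\in\cR$ such that

i) every $h_j$ vanishes at every zero of $f$ in $\Omega$;

ii) $\ord(f_\lambda\circ\gamma)\ge p\,\min_j\ord(h_{j,\lambda}\circ\gamma)$ for every $\lambda$ and every germ $\gamma$ in $Q(L_\lambda)$.
\end{lem}

\begin{proof}
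Let $f$ be given by $F(x,y)$ and $\beta$. Deleting from $F$ the monomials whose exponent in $y$ is not divisible by $p$ does not change $f$. After doing so, write
$$F=\sum_Ix^IF_I(x,y),$$
where $I$ runs through the multi-indices with entries less than $p$, and each $F_I$ involves only $p$-th powers of the variables. If $K$ is imperfect, multiply $F$ by a nonzero constant so that its coefficients lie in some $B\in\cB$.

\emph{Case 1: $[K:K^p]<\infty$.} If $K$ is perfect, each $F_I$ is the $p$-th power of a member of $S^*(P\times Q)$. In particular a special family $f$ is the $p$-th power of a special family, which settles that case. If $K$ is imperfect, enlarge $B$ to contain a basis of $K$ over $K^p$. Then $V=K$ in Lemma \ref{forms}, so $\Phi$ contains a basis $(\varphi_i)$ of the dual space. With $(e_i)$ the dual basis, $F_I=\sum_ie_i\,((F_I)_{\varphi_i})^p$.

In both situations there are $H_1,\dots,H_n\in S^*(P\times Q)$ and $c_j(\lambda)\in L_\lambda$ with
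$$f_\lambda=\sum_{j=1}^nc_j(\lambda)H_j(\beta(\lambda),y)^p.$$
For each $\lambda$, choose a basis $(\varepsilon_l)$ of the $L_\lambda^p$-span of the $c_j(\lambda)$, and write $c_j(\lambda)=\sum_l\varepsilon_lb_{lj}(\lambda)^p$. After rescaling the basis, $b_{lj}(\lambda)\in L_\lambda^\circ$. Put $b_{lj}(\lambda)=0$ for the unused indices $l\le n$. Then $h_{l,\lambda}=\sum_jb_{lj}(\lambda)H_j(\beta(\lambda),y)$ defines families $h_1,\dots,h_n$. We have $f_\lambda=\sum_l\varepsilon_lh_{l,\lambda}^p$, which gives (i) and (ii).

\emph{Case 2: $[K:K^p]=\infty$.} Now all $L_\lambda=K$. Let $v(x,y)$ be the column vector of the $F_I$, and let $n$ be its length. For $0\le r<n$, let $\mathcal M_r$ be the set of $(r+1)\times(r+1)$ minors of
$$\bigl(v(x,y^{(1)}),\dots,v(x,y^{(r)}),v(x,y)\bigr).$$
Each $m\in\mathcal M_r$ lies in $S(P\times Q^r\times Q)$, has coefficients in $B$, and involves only $p$-th powers of the variables. Take $\Phi$ from Lemma \ref{forms}. By Noetherianity, there is a finite subset $\mathcal H_r$ of $\{m_\varphi:m\in\mathcal M_r,\ \varphi\in\Phi\}$ which generates the same ideal as the whole set.

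Let $\tilde\gamma$ be a germ in $P\times Q^r\times Q$ and let $m=\sum c_\nu w^{p\nu}\in\mathcal M_r$. The sum $m\circ\tilde\gamma=\sum c_\nu\tilde\gamma^{p\nu}$ converges coefficientwise, and each $\tilde\gamma^{p\nu}$ has coefficients in $K^p$. So the coefficients of $m\circ\tilde\gamma$ lie in $V$, and applying $\varphi$ to them gives $(m_\varphi\circ\tilde\gamma)^p$. Since $\Phi$ separates points,
\begin{equation}\label{orders}
\min_{m\in\mathcal M_r}\ord(m\circ\tilde\gamma)=p\min_{H\in\mathcal H_r}\ord(H\circ\tilde\gamma).
\end{equation}

Fix $\lambda$ and put $a=\beta(\lambda)$. Let $W\subset K^n$ be the span of the vectors $v(a,z)$, where $z$ runs through the zeros of $f_\lambda$. Choose zeros $z_1,\dots,z_r$ whose vectors form a basis of $W$. The nonzero linear form $\xi\mapsto\sum_Ia^I\xi_I$ vanishes on $W$, so $r=r(\lambda)<n$. The series
\begin{equation}\label{minors}
m(a,z_1,\dots,z_r,y),\qquad m\in\mathcal M_r,
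\end{equation}
vanish at all zeros of $f_\lambda$. As linear forms in the last column, the minors have common kernel $W$, so they span the annihilator of $W$. Hence $f_\lambda$ is a $K$-linear combination of the series \eqref{minors}.

For each $r<n$ and $H\in\mathcal H_r$, define a family by $h_\lambda=H(a,z_1,\dots,z_r,y)$ if $r(\lambda)=r$, and $h_\lambda=0$ otherwise. The case distinction is made by one more parameter, with value $1$ or $0$. Now apply \eqref{orders} to $\tilde\gamma=(a,z_1,\dots,z_r,\gamma)$. Constant germs $\gamma$ give (i), and arbitrary germs give (ii).
\end{proof}

\begin{defn}
A subset of $\Omega$ is \emph{elementary} if it has the form $\{f_1=\dots=f_k=0,\ h\ne0\}$ with $f_j,h\in\cR$. It is \emph{constructible} if it is a finite union of elementary sets.

A \emph{chart} of dimension $d=N-c$ is a set $M=\{g_1=\dots=g_c=0,\ \Delta\ne0\}$, given together with $g_1,\dots,g_c\in\cR$ and a $c\times c$ minor $\Delta$ of $\partial g/\partial y$. A \emph{stratum} is an elementary subset $Y$ of a chart $M$ such that every fiber $Y_\lambda$ is open in $M_\lambda$.
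\end{defn}

The set $\Omega$ is a chart with $c=0$. For any chart, the $d$ variables $u=(u_1,\dots,u_d)$ not used in forming $\Delta$ are local coordinates on each submanifold $M_\lambda$. For $f\in\cR$, let $\ord_Mf$ be the function on $M$ whose value at $(\lambda,z)$ is the order of $f_\lambda|_{M_\lambda}$ at $z$.

\begin{lem}\label{bounded}
Let $M$ be a chart and $f\in\cR$. The finite values of $\ord_Mf$ are bounded, and the subset of $M$ where $\ord_Mf=\infty$ is elementary.
\end{lem}

\begin{proof}
Let $f,g$ be given, with a common $\beta$, by series $F,G$ in one Noetherian ring $S=S(P\times Q;E',K)\subset S^*(P\times Q)$. Let $D$ be the minor of $\partial G/\partial y$ that gives $\Delta$. We may assume $D\ne0$. Split a tuple of $N$ new variables as $\eta=(\eta',\eta'')$, with $\eta'$ corresponding to $u$. By the formal implicit function theorem, the equations $G(x,y+\eta)=G(x,y)$ have a unique solution $\eta''=\theta(\eta')$ over $S[1/D]$ with $\theta(0)=0$. Write
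$$F\bigl(x,y+(\eta',\theta(\eta'))\bigr)=\sum_\alpha D^{-e_\alpha}H_\alpha\,(\eta')^\alpha,\qquad H_\alpha\in S.$$
For $(\lambda,z)\in M$, evaluating the coefficients at $(\beta(\lambda),z)$ gives the Taylor series of $f_\lambda|_{M_\lambda}$ at $z$. Choose $\mu$ so that the $H_\alpha$ with $|\alpha|\le\mu$ generate the ideal of all $H_\alpha$. The order is infinite where these finitely many series vanish, and at most $\mu$ elsewhere.
\end{proof}

\begin{lem}\label{cover}
Let $M$ be a chart of dimension $d$ and $f\in\cR$. The subset of $M$ where $0<\ord_Mf<\infty$ is covered by finitely many charts of dimension $d-1$.
\end{lem}

\begin{proof}
If $d=0$ the set is empty, so let $d>0$. By Lemma \ref{bounded} it suffices to cover the set $Z$ where $0<\ord_Mf\le\mu$. We use induction on $\mu$, for all $f$ at once. For $\mu=0$ the set is empty.

Where $\Delta\ne0$, the functions $w=(u,g)$ are local analytic coordinates on $Q(L_\lambda)$. Let $\partial_1,\dots,\partial_N$ be the partial derivatives in these coordinates. By Cramer's rule they preserve the ring of functions $\cR[1/\Delta]$. Put $A=\{0,\dots,p-1\}^d$ in characteristic $p$, and $A=\{0,\dots,\mu\}^d$ in characteristic $0$. We extend members of $A$ by zeros to multi-indices of length $N$.

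Given $\alpha\in A$ and $i\le d$, choose $e$ with $g_{c+1}:=\Delta^e\partial^\alpha f\in\cR$. Form a chart of dimension $d-1$ from $g_1,\dots,g_{c+1}$, using the minor for $u_i$ and the variables of $\Delta$. On $M$ this minor equals $\pm\Delta\,\partial_ig_{c+1}$. So the new chart contains every point of $M$ where $\partial^\alpha f=0$ and $\partial_i\partial^\alpha f\neq0$. Suppose that some $\partial^{\alpha'}f$ with $\alpha'\in A$ is nonzero at a point of $Z$. A minimal such $\alpha'$ is not $0$, so the point lies in one of these finitely many charts. In characteristic $0$ this covers $Z$.

In characteristic $p$, it remains to cover the set $Z'\subset Z$ where $\partial^\alpha f=0$ for all $\alpha\in A$. With $\kappa$ and $\delta$ running through $\{0,\dots,p-1\}^N$, put
\begin{equation}\label{cartier}
f_\kappa=\frac1{\kappa!}\sum_\delta\frac{(-w)^\delta}{\delta!}\,\partial^{\kappa+\delta}f\in\cR[1/\Delta].
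\end{equation}
Near any point where $\Delta\ne0$, we can group the terms of the Taylor series of $f$ to get $f=\sum_\kappa w^\kappa c_\kappa$, with each $c_\kappa$ analytic and killed by all $\partial_i$. Substituting this in \eqref{cartier} and using the binomial theorem gives $f_\kappa=c_\kappa$. Thus $\partial_if_\kappa=0$ for all $i$. Since $g=0$ on $M$,
$$f=\sum_{\alpha\in A}u^\alpha f_\alpha\quad\text{on }M.$$
So at each point of $Z'$ some $f_\alpha$ has $\ord_Mf_\alpha\le\mu$. Also, all $f_\alpha$ with $\alpha\in A$ vanish on $Z'$. This follows from \eqref{cartier}, because $g=0$ there and $\partial_i^p=0$.

Choose $e$ so large that each $f'_\alpha:=\Delta^{pe}f_\alpha$ is given by a member of $\Delta\cR$. Its derivatives in $y$ vanish where $\Delta\ne0$. They therefore vanish identically on each fiber with $\Delta_\lambda\ne0$, and on the other fibers $f'_\alpha$ is zero. Apply Lemma \ref{descent} to each $f'_\alpha$, taking for $\gamma$ the local parameterizations of the $M_\lambda$. We obtain finitely many $h\in\cR$ such that at each point of $Z'$ one of them satisfies $0<\ord_Mh\le\mu/p<\mu$. The induction hypothesis for these $h$ finishes the proof.
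\end{proof}

\begin{thm}\label{strata}
Assume \eqref{H}. Every constructible subset of $\Omega$ is a finite disjoint union of strata.
\end{thm}

\begin{proof}
Let $M$ be a chart of dimension $d$ and $f_1,\dots,f_k\in\cR$. For $J\subset\{1,\dots,k\}$, let $Y_J\subset M$ be the set where $\ord_Mf_j=\infty$ for $j\in J$ and $f_j\ne0$ for $j\notin J$. These sets are disjoint, and they are elementary by Lemma \ref{bounded}. Their fibers are open in those of $M$. Lemma \ref{cover} applies to the rest of $M$. We have shown:
\begin{itemize}
\item[($*$)] Given finitely many constructible sets, there are finitely many disjoint strata, fiberwise open in $M$, each contained in or disjoint from each given set, whose complement in $M$ is covered by finitely many charts of dimension $d-1$.
\end{itemize}
Now let $X\subset M$ be constructible, and use induction on $d$. Remove from $X$ the strata given by ($*$). What remains is a finite disjoint union of constructible subsets of charts of dimension $d-1$, and it is empty if $d=0$. The case $M=\Omega$ is the theorem.
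\end{proof}

Over a perfect field no extra parameters are needed, and we obtain the stratification that \cite[Theorem 4.3]{piece} provides in characteristic $0$. Over an imperfect field they cannot be avoided.

\begin{thm}[Parameterized Smooth Stratification]\label{pss}
Let $E$ be arbitrary.

i) If $K$ is perfect, every $D$-semianalytic $X\subset P\times Q$ is a finite disjoint union of $D$-semianalytic submanifolds whose nonempty fibers are submanifolds.

ii) If $K$ is imperfect, there is an algebraic hypersurface $X\subset P\times(K^\circ)^3$ such that, whenever $X$ is a finite union of $D$-semianalytic sets $X_l$, some nonempty fiber $X_l(a)$ is not a manifold.
\end{thm}

\begin{proof}
i) We may assume that $X$ is basic. By passing to $W_R$ and using Lemma \ref{project}, we may assume that $X$ is defined by equations and one inequation from $S(P\times Q)$. We use special families in two settings. In the \emph{relative} one, $\Lambda=P$ and the box is $Q$. In the \emph{absolute} one, $\Lambda$ is a point and the box is $P\times Q$. In both, a suitable power of any special family is given by a member of $S(P\times Q)$. So the two settings have the same elementary sets.

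We show that a constructible subset $X$ of an absolute chart $M$ has a partition as required into elementary sets, by induction on the dimension of $M$. Partition $X$ into relative strata $Y_j$, and apply ($*$) to the $Y_j$ in the absolute setting. Each resulting absolute stratum that meets $X$ is an open subset of $M$ contained in some $Y_j$. So it is a submanifold, and its fibers are open in the submanifolds $Y_j(a)$. The induction hypothesis applies to the rest of $X$.

ii) Fix $s\in K^\circ\setminus K^p$. Take parameters $a_{ij}\in K^\circ$ for $i+j\le p+1$, and define $X$ by
$$y_3^p=\sum a_{ij}\,y_1^{pi}y_2^{pj}.$$
Solving for $a_{00}$ identifies $X$ with a box. The subset $\Sigma\subset X$ where all $a_{ij}\in K^p$ becomes a product of copies of $K^\circ$ and $K^\circ\cap K^p$.

Split the $X_l$ into basic sets. One of these meets $\Sigma$ in a set that is somewhere dense in $\Sigma$. Being locally closed, it contains a nonempty open subset of $\Sigma$. Since $K^p$ is not discrete, an analytic function on $X$ that vanishes on $\Sigma$ near a point of $\Sigma$ vanishes on $X$ near that point. Hence some $X_l$ contains an open neighborhood $U$ in $X$ of a point $(a,z)\in\Sigma$.

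Write $a_{ij}=b_{ij}^p$ and $b=\sum b_{ij}y_1^iy_2^j$, so that $z_3=b(z_1,z_2)$. For small nonzero $\varepsilon,\delta\in K$, put
$$c=\sum c_{ij}y_1^iy_2^j=\varepsilon\bigl((y_1-z_1)^p-s(y_2-z_2)^p\bigr)(y_1-z_1-\delta),\qquad a'_{ij}=b_{ij}^p+sc_{ij}^p.$$
The equation of $X(a')$ is $(y_3-b)^p=sc^p$, which means $y_3=b$ and $c=0$. So $X(a')$ consists of the isolated point $z$ and the curve $y_1=z_1+\delta$, $y_3=b$. For small $\varepsilon$ and $\delta$, the open set $U(a')$ contains $z$ and meets this curve. Thus $X_l(a')$ has both an isolated point and a non-isolated point.
\end{proof}

\section{Piece Number}

We now combine the strata of Section 4 with the count of Section 3.

\begin{thm}\label{main}
Suppose that $K$ is perfect, or that $K$ is discretely valued, or that Char $K=p$ and $\widetilde K$ is almost separable over $\widetilde E$. Let $X\subset P\times Q$ be $D$-semianalytic. There is a $\Gamma\in\mathbb N$ such that for every $a\in P$, the fiber $X(a)$ is a disjoint union of at most $\Gamma$ irreducible $D$-semianalytic submanifolds. In particular,
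$$\pn X(a)\le\Gamma\quad\text{for all }a\in P.$$
The submanifolds can be chosen so that a member of $S(Q)$ which vanishes on a nonempty open subset of one of them vanishes on all of it.
\end{thm}

\begin{proof}
We may assume that $X=\Dom R\cap V(I)$ is basic. Its lift $X'\subset W_R\subset P\times Q\times Q'$ is defined by equations and one inequation. Substituting $a\in P$ in the presentation of $R$ gives a generalized ring of fractions $R(a)$ over $S(Q)$, and $X'(a)\subset W_{R(a)}$ is the lift of $X(a)$.

Assume \eqref{H} first. Apply Theorem \ref{strata} to the ring of all families, with the box $Q\times Q'$, $\Lambda=P$ and $L_\lambda=K$. It partitions $X'$ into strata $Y_1,\dots,Y_k$, lying in charts $M_1,\dots,M_k$. The fibers of $M_j$ are obtained by specializing the parameters in one fixed system of series. Let $\Gamma_j$ be the bound of Lemma \ref{components} for that system.

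Then $Y_j(a)$ is a disjoint union of at most $\Gamma_j$ nonempty sets $Y_j(a)\cap V(\mfp)$. Each is open in $M_j(a)$, and so is a submanifold. Each of its nonempty open subsets has the prime ideal $\mfp$ as its ideal. By \eqref{power}, it is defined by equations and one inequation from $S(Q\times Q')$. Lemma \ref{project}, applied to $R(a)$, shows that the projections of these sets have all the required properties. We take $\Gamma=\Gamma_1+\dots+\Gamma_k$.

It remains to treat a discretely valued $K$ of characteristic $p$, with arbitrary $E$. Let $\varpi$ be a uniformizer and $E_0=\Fp[[\varpi]]$. The pair $(E_0,K)$ satisfies \eqref{H}. Its rings of separated power series contain the Tate algebras and are contained in those of $(E,K)$. For each variable $\rho$ of $R$ that ranges over $K^{\circ\circ}$, adjoin the fraction $v_\rho=\rho/\varpi\in K^\circ$. This does not change $X$. The new $X'$ is defined by the equations $\rho=\varpi v_\rho$ and by the old conditions with $\varpi v_\rho$ substituted for $\rho$. All these series are strictly convergent. So the preceding argument applies, if we use Theorem \ref{strata} over $E_0$ and Lemmas \ref{components} and \ref{project} over $E$.
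\end{proof}

\begin{cor}\label{isolated}
Under the hypothesis of Theorem \ref{main}, the number of isolated points in the fibers of a subanalytic set $X\subset P\times Q$ is bounded. In particular the finite fibers have bounded cardinality.
\end{cor}

\begin{proof}
Let $X$ be the projection of a $D$-semianalytic set $X_1\subset P\times Q\times Q_1$, and partition $X_1(a)$ as in Theorem \ref{main}. Let $b$ be isolated in $X(a)$, and let $Y$ be a piece containing a point over $b$. The functions $y_i-b_i$ vanish on $Y$ near that point, hence on all of $Y$. So distinct isolated points come from distinct pieces.
\end{proof}

A presentation of $X$ also defines a set $X_L$ over each complete extension $L$ of $K$. The condition on $[K:K^p]$ in \cite{isop} and \cite{bart} is not needed for Theorem \ref{main}, but it is exactly what is needed for uniformity in $L$.

\begin{thm}\label{extensions}
i) Assume \eqref{H}, and that Char $K=0$ or $[K:K^p]<\infty$. For each $D$-semianalytic $X\subset P\times Q$ there is one $\Gamma$ for which the conclusion of Theorem \ref{main} holds for $X_L$, for all complete extensions $L$ of $K$.

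ii) If Char $K=p$ and $[K:K^p]=\infty$, there are an affinoid curve $X\subset(K^\circ)^2$ and finite extensions $L_j$ of $K$ such that $X_{L_j}$ is finite and $\pn X_{L_j}\ge j$.
\end{thm}

\begin{proof}
i) Otherwise there are extensions $L_\lambda$ and points $a_\lambda\in P(L_\lambda)$, for $\lambda\in\mathbb N$, such that $X_{L_\lambda}(a_\lambda)$ has no such partition into at most $\lambda$ pieces. Theorem \ref{strata} applies to these fields with $\Lambda=\mathbb N$, and the bound in Lemma \ref{components} does not depend on the field. So the proof of Theorem \ref{main} gives one bound for all $\lambda$, a contradiction.

ii) Choose a zero sequence $e_1,e_2,\dots$ in $K^\circ$ with $e_j\notin K^p(e_1,\dots,e_{j-1})$, and choose distinct $c_1,c_2,\dots\in K^\circ$. Put
$$G(w)=\sum_{i\ge1}e_i\prod_{k\le i}(w-c_k^p)\in K^\circ\langle w\rangle,\qquad L_j=K(e_1^{1/p},\dots,e_{j-1}^{1/p}),$$
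and define $X$ by $y^p=G(x^p)$. The field $F=L_j^p=K^p(e_1,\dots,e_{j-1})$ is complete. For $k\le j$ we have $G(c_k^p)\in F$, so $X_{L_j}$ has at least $j$ points.

On the other hand, $G(c_{j+1}^p)\notin F$. The closed $F$-span of $1,e_1,e_2,\dots$ is of countable type. It therefore carries a bounded $F$-linear form $\varphi$ with $\varphi(1)=0$ and $\varphi(G(c_{j+1}^p))\neq0$. Applying $\varphi$ to the coefficients of $G$ gives a nonzero member of $F\langle w\rangle$. It vanishes at $x^p$ for every $(x,y)\in X_{L_j}$. Hence $X_{L_j}$ is finite, and its piece number is its cardinality.
\end{proof}

\section{The Coefficient Ring}

Finally we show that some hypothesis on $(E,K)$ is necessary. The reason is that a separated power series can have a component over $K^p$ with infinitely many zeros.

\begin{ex}\label{bad}
Let $K$ have characteristic $p$ and a dense value group, and let $s\in K^\circ\setminus K^p$. Choose $c,r_1,r_2,\dots\in K$ with
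$$0<|r_1|<|r_2|<\dots<1,\qquad 0<|c|\le\prod_j|r_j|,$$
and put $b_i=c/(r_1\cdots r_i)\in K^\circ$ for $i\ge0$. Every side of the Newton polygon of $b(\rho)=\sum b_i\rho^i$ has length one. So $b$ has exactly one zero of norm $|r_j|$ for each $j$, this zero lies in $K$, and $b$ has no other zeros in $K^{\circ\circ}$.

Suppose that there are $a_i\in K^\circ$ with
\begin{equation}\label{hidden}
u_i:=a_i^p+sb_i^p\in E\quad\text{for all }i\ge0.
\end{equation}
Then $y^p-\sum u_i(\rho x)^{pi}\in E\langle x,y\rangle[[\rho]]$ defines a hypersurface $X\subset K^{\circ\circ}\times(K^\circ)^2$. With $a(\rho)=\sum a_i\rho^i$, its equation is $(y-a(\rho x))^p=s\,b(\rho x)^p$. Hence
$$X(r_j)=\{(x,y):b(r_jx)=0,\ y=a(r_jx)\}.$$
This fiber has exactly $j$ points, so $\pn X(r_j)=j$.
\end{ex}

Say that $(E,K)$ has \emph{bounded piece numbers} if $\sup_a\pn X(a)<\infty$ for every $D$-semianalytic set $X\subset P\times Q$.

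\begin{thm}\label{optimal}
In characteristic $p$ the following hold.

i) Fix $K$. The pair $(E,K)$ has bounded piece numbers for every $E\subset K^\circ$ if and only if $K$ is perfect, or $K$ is discretely valued, or $\widetilde K$ has finite transcendence degree over $\Fp$.

ii) Fix $E$. The pair $(E,K)$ has bounded piece numbers for every $K$ with $E\subset K^\circ$ if and only if $[\widetilde E:\widetilde E^p]<\infty$.
\end{thm}

\begin{proof}
A $p$-basis is algebraically independent over $\Fp$. So if $\widetilde K$ has finite transcendence degree, then $[\widetilde E:\widetilde E^p]<\infty$ for every $E$. Sufficiency in both parts now follows from Theorem \ref{main}. For necessity we arrange \eqref{hidden}.

i) Suppose that all three conditions fail. Choose $s\in K^{\circ\circ}\setminus K^p$ and $b_i$ as in Example \ref{bad}. Choose $a_i\in K^\circ$ whose residues are algebraically independent over $\Fp$. The residues of $u_i=a_i^p+sb_i^p$ are then algebraically independent too, so the field $k=\Fp(u_0,u_1,\dots)$ is trivially valued. The complete discrete valuation ring $E=k[[s]]\subset K^\circ$ satisfies \eqref{hidden}.

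ii) Let $E$ be $k$ or $k[[t]]$, with $[k:k^p]=\infty$ and $0<|t|<1$. Choose $p$-independent elements $u_0,u_1,\dots\in k$ and a prime $\ell\neq p$. The completion $K_0$ of $\bigcup_nk((t^{1/\ell^n}))$ has residue field $k$ and dense value group $|t|^{\mathbb Z[1/\ell]}$. Choose $b_i\in K_0^\circ$ as in Example \ref{bad}, and put $a_i=(u_i-tb_i^p)^{1/p}$.

The extension $K_0(a_0,\dots,a_n)/K_0$ has degree at most $p^{n+1}$. Its residue field contains $k(u_0^{1/p},\dots,u_n^{1/p})$, which has degree $p^{n+1}$ over $k$. So the value group does not grow. Let $K$ be the completion of $K_0(a_0,a_1,\dots)$. Then $|t|$ is not a $p$-th power in the value group of $K$, so $t\notin K^p$. Thus \eqref{hidden} holds with $s=t$.
\end{proof}

\begin{rem}
If $k$ is perfect and of infinite transcendence degree over $\Fp$, the completion $K$ of $\bigcup_nk((t^{1/\ell^n}))$ has $[K:K^p]=p$ and satisfies none of the conditions in (i). So even when $[K:K^p]<\infty$, the bounds of \cite{isop} and \cite{bart} do not extend to all the rings $S_{m,n}(E,K)$ later introduced in \cite{RoSPS}.
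\end{rem}

\end{document}
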